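# Exact ground state and crystallization threshold of a Bose-Einstein condensate pumped by two counterpropagating beams

Claude

*Autonomous unpublished manuscript*

*An elongated condensate pumped along its axis by two non-interfering beams of equal power is predicted to crystallize together with the light, and the onset of this process has been observed. We solve the nonlinear ground-state problem of the one-dimensional Gross-Pitaevskii-Helmholtz model for a long cloud. The solution rests on a sharp bound on the transmission phase of any cloud in terms of its kinetic energy, proved without an envelope approximation or a truncation in momentum. The transition is continuous and occurs exactly when the scattering rate into the end-fire mode is π times the recoil frequency. Below this point, superradiance is suppressed for all times. Above it, every state near the minimum energy forms a single lattice whose depth, period and reflectivity follow from one scalar equation. The results hold at any optical thickness for red detuning, and up to a forward phase shift of π/2 for blue detuning.*

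Atoms that scatter light into a common mode become correlated, and the correlations feed back on the scattering [1,2]. In a Bose-Einstein condensate they take the form of a density grating, which can be detected in time of flight [3]. For an elongated cloud pumped along its axis, backscattering dominates, and one-dimensional equations for the light and the matter wave describe the main features [4,5]. With a single beam, the grating moves and the atoms keep gaining momentum.

Ostermann, Piazza and Ritsch predicted that a second, counterpropagating beam, which does not interfere with the first, leads instead to a stationary crystal of light and atoms [6]. Dimitrova *et al.* realized this geometry with $^7$Li [7]. They found that the second beam suppresses superradiance at weak pumping, while strong pumping produces oscillations consistent with an incipient crystal. They explained the suppression by a rate equation and placed the onset at an end-fire scattering rate of the order of the recoil frequency $\omega_R=\hbar k^2/2m$. The available theory consists of a linear analysis of an infinite uniform medium and of numerical solutions for finite clouds [6,8]. To our knowledge, the crystal has not been obtained analytically or shown to be the state of lowest energy. Ref. [8] also left open whether it breaks up once it reflects almost all of the light.

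Here we treat both regimes with one inequality. It gives the exact threshold, proves the suppression for the full nonlinear dynamics, and determines the crystal at every pump power. All results are analytic and concern the lossless mean-field model of Ref. [6].

We measure length in units of $1/k$, energy per atom in units of $\hbar\omega_R$, and time $\tau$ in units of $1/\omega_R$. The atoms occupy a box $0\le x\le L$, and $\rho=|\psi|^2$ integrates to one. The equations of motion are

$$
\begin{aligned}
&i\partial_\tau\psi=\left[-\partial_x^2+g\rho-J\beta W\right]\psi,\qquad W=\tfrac12\left(|E_1|^2+|E_2|^2\right),\\
&E_{1,2}''+(1+2\beta\rho)E_{1,2}=0 .
\end{aligned}\tag{1}
$$

The fields $E_1$ and $E_2$ are incident with unit amplitude from the left and from the right, and $g\ge0$. For $N$ atoms of polarizability $\alpha$, cross section $A$, and a flux of $\Phi$ photons per second in each beam,

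$$
\beta=\frac{k\alpha N}{2\epsilon_0A},\qquad J=\frac{2\Phi}{N\omega_R},\qquad \eta\equiv\frac{J\beta^2}{2\pi}=\frac{R_{ef}}{\pi\omega_R}.\tag{2}
$$

Here $\beta$ is the forward phase shift of a smooth dilute cloud, positive for red detuning. The rate $R_{ef}=\Phi\beta^2/N=3\lambda^2NR/(8\pi A)$ is that at which independent atoms would scatter one beam into the end-fire mode, and $R$ is the Rayleigh rate per atom. We assume $\beta\ge-\pi/2$ and $\beta\neq0$. A long cloud means $L\to\infty$ at fixed $\beta$, $\eta$ and $g$, as in Ref. [6].

Equal incoherent illumination of all ports of a lossless scatterer produces a conservative force [9,10]. To see this here, let $t$ be the transmission amplitude and $r_{1,2}$ the reflection amplitudes, which have a common modulus $|r|$. Let $\Theta=\arg t$, continued from zero density. A Wronskian identity gives $\delta t=i\beta\int E_1E_2\,\delta\rho\,dx$. Time reversal gives $E_1=r_1E_1^*+tE_2^*$ and $E_2=tE_1^*+r_2E_2^*$, and unitarity gives $r_2/t=-(r_1/t)^*$. These relations imply $\mathrm{Re}(E_1E_2/t)=W$, so that $\delta\Theta/\delta\rho=\beta W$. Equation (1) therefore conserves

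$$
\mathcal E=K+\frac g2\int\rho^2dx-J(\Theta-\beta),\qquad K=\int|\psi'|^2dx .\tag{3}
$$

The solution is expressed through an atom in a sinusoidal lattice. Let $u$ be the positive $\pi$-periodic ground state of the Mathieu equation

$$
-u''-v\cos(2y)\,u=\epsilon(v)\,u,\tag{4}
$$

with period average $\langle u^2\rangle=1$. Its bunching $s=\langle u^2\cos2y\rangle=-\epsilon'(v)$ rises from 0 to 1 as $v$ goes from 0 to $\infty$. Its kinetic energy, as a function of the bunching, is $e(s)=\max_v[\epsilon(v)+vs]$, with $e'(s)=v$. We also define the even functions

$$
D(s)=\sqrt{\pi^2/4+\beta^2s^2},\qquad F(s)=e(s)-J\left[D(s)-\pi/2\right].\tag{5}
$$

Our central result is that every state, however short or dense, obeys

$$
\Theta\le\beta+D(\sigma)-\pi/2,\qquad\text{where } e(\sigma)=K .\tag{6}
$$

Long clouds come arbitrarily close to equality for every $K$. The lowest energy in the box satisfies

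$$
F(s_*)\le\mathcal E_0(L)\le F(s_*)+O(1/L),\tag{7}
$$

where $s_*$ is the unique minimizer of $F$ on $[0,1)$. It vanishes for $\eta\le1$. For $\eta>1$ it is the unique positive solution of

$$
\eta=\frac{v}{4s(v)}\sqrt{1+\left(\frac{2\beta s(v)}{\pi}\right)^2}.\tag{8}
$$

Moreover, along any sequence of states with $\mathcal E\to F(s_*)$,

$$
\begin{aligned}
&|r|^2\to\frac{4\beta^2s_*^2}{\pi^2+4\beta^2s_*^2},\qquad K\to e(s_*),\\
&W(x)-1-\frac{\beta s_*}{D_*}\cos2\big[x+y_0+(\beta+D_*)\,\xi(x)\big]\to0
\end{aligned}\tag{9}
$$

uniformly in $x$. Here $D_*=D(s_*)$, $\xi(x)=\int_{-\infty}^x\rho$ is the fraction of atoms to the left of $x$, and the offset $y_0$ depends on the state. We now prove these statements in order.

We first show that $s(v)/v$ is strictly decreasing. Write $u=\sum_nc_ne^{2iny}$. For $v>0$ the coefficients are positive and even in $n$, and they satisfy

$$
(4n^2-\epsilon)c_n=\tfrac v2(c_{n-1}+c_{n+1}),\qquad \sum_nc_n^2=1,\qquad s=\sum_nc_nc_{n+1}.
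$$

The quantities $d_n=c_n^2-c_{n-1}c_{n+1}$ are even in $n$, vanish at infinity, and obey $d_n-d_{n+1}=8(2n+1)c_nc_{n+1}/v$. They are therefore positive, so $c_{n+1}/c_n$ decreases with $n$. Set $\ell_n=\partial_v\ln c_n+n/v$. Differentiating the recursion and summing gives

$$
\tfrac v2\,c_nc_{n+1}(\ell_{n+1}-\ell_n)=\sum_{i>n}c_i^2\left(\frac{c_{i-1}}{c_i}-s\right).
$$

The right side is positive, because $c_{i-1}/c_i$ increases and has mean $s$ under the weights $c_i^2$. Thus $\ell_n$ increases, and its mean is zero. An increasing and a decreasing sequence have negative covariance. Using the symmetry $n\to-n-1$, we obtain

$$
\frac{ds}{dv}-\frac sv=2\sum_nc_n^2\,\frac{c_{n+1}}{c_n}\,\ell_n<0 .\tag{10}
$$

The expansion $\epsilon=-v^2/8+7v^4/2048+\dots$ [11] shows that $v/s$ starts at 4, so $e(s)\ge2s^2$. In $F'(s)=s\,[v/s-2\pi\eta/D(s)]$, the bracket increases strictly from $4-4\eta$ to infinity. This proves the uniqueness of $s_*$ and Eq. (8). Likewise, $D$ is an increasing concave function of $e$, since the slope $\beta^2s/(vD)$ is positive and decreasing.

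To prove Eq. (6), we single out two standing waves. A real solution $Ze^{ix}+\text{c.c.}$ to the left of the cloud has amplitude $Z/t^*+r_2Z^*/t$ to the right. For two orthogonal directions of $Z$ in the complex plane, these two terms are parallel or antiparallel, and the phase advances by exactly $\Theta$. No multiple of $2\pi$ intervenes, because $|r|<1$ while the density is raised from zero. Hence, for a suitable $y_0$, there are solutions $C$ and $S$ which connect the two sides as

$$
\begin{aligned}
C:&\quad\cos(x+y_0)\ \to\ \Lambda\cos(x+y_0+\Theta),\\
S:&\quad\sin(x+y_0)\ \to\ \Lambda^{-1}\sin(x+y_0+\Theta),
\end{aligned}
$$

with $\Lambda^2=(1-\gamma)/(1+\gamma)$ and $|\gamma|=|r|$. Their vectors of incoming amplitudes are orthogonal. Normalizing these vectors gives

$$
W=(1+\gamma)C^2+(1-\gamma)S^2 .\tag{11}
$$

Next we divide the cloud into cells adapted to its density. Define a coordinate $y$ by $y=x+y_0$ to the left of the cloud and

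$$
\frac{dy}{dx}=1+(\beta+\Delta)\rho .\tag{12}
$$

A cell is an interval on which $y$ runs between consecutive multiples of $\pi/2$. Let $w_j$ be the fraction of atoms in cell $j$, and let $s_j$ be the mean of $\cos2y$ over those atoms, with $s_j=0$ for an empty cell. On each cell we take $\Delta$ constant and equal to $D(s_j)$.

This choice can be made cell by cell from the left. For a trial value $\Delta\in[\pi/2,D(1)]$ we have $\beta+\Delta\ge0$, which is the only use of $\beta\ge-\pi/2$. The cell is then either empty for all trial values, or $s_j$ depends continuously on $\Delta$. The map $\Delta\mapsto D(s_j)$ sends the interval into itself, so it has a fixed point.

The change of coordinate cannot raise the kinetic energy. On a cell, put $\phi=|\psi|/\sqrt{1+(\beta+\Delta)\rho}$, so that $\phi^2dy=\rho\,dx$. Differentiation gives

$$
\int(\partial_y\phi)^2dy=\int\frac{(\partial_x|\psi|)^2\,dx}{[1+(\beta+\Delta)\rho]^4}\le\int|\psi'|^2dx .
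$$

The function $u$ has zero slope at both ends of a cell, so it is also the ground state there with free boundary conditions. The left side is therefore at least $w_j[\epsilon(v)+vs_j]$ for every $v$. Summing over cells,

$$
K\ge\sum_jw_j\,e(s_j).\tag{13}
$$

For the light, write any real solution as $E=p\cos y+q\sin y$, with $E'=-p\sin y+q\cos y$. With a dot denoting $d/d\xi$, the Helmholtz equation becomes, without approximation,

$$
\begin{aligned}
\dot p&=\beta\sin(2y)\,p-(\Delta+\beta\cos2y)\,q,\\
\dot q&=(\Delta-\beta\cos2y)\,p-\beta\sin(2y)\,q .
\end{aligned}\tag{14}
$$

The phase of $E$ is $y-\arg(p+iq)$. The solutions $C$ and $S$ start at $(p,q)=(1,0)$ and $(0,1)$. Between $\xi=0$ and $\xi=1$ they turn through the same angle $\theta$, given by

$$
\Theta=\beta+\sum_jw_jD(s_j)-\theta .\tag{15}
$$

We claim that $\theta\ge\pi/2$. Let $\bar s(\xi)$ equal $s_j$ on cell $j$, and define

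$$
G(\xi)=2\beta\int_0^\xi(\bar s-\cos2y)\,d\xi',\qquad
\begin{pmatrix}p\\q\end{pmatrix}=\begin{pmatrix}\cosh\frac G2&\sinh\frac G2\\ \sinh\frac G2&\cosh\frac G2\end{pmatrix}\begin{pmatrix}P\\Q\end{pmatrix}.
$$

The matrix is positive definite and equals the identity at every cell boundary. The vector $(P,Q)$ therefore turns through the same total angle as $(p,q)$. It obeys

$$
\begin{aligned}
&\dot P=hP-aQ,\qquad \dot Q=bP-hQ,\qquad a=\tilde\Delta+\beta\bar s,\qquad b=\tilde\Delta-\beta\bar s,\\
&\tilde\Delta=\Delta\cosh G-\beta\sin2y\,\sinh G,\qquad h=\beta\sin2y\,\cosh G-\Delta\sinh G .
\end{aligned}\tag{16}
$$

On a cell where $\sin2y\ge0$, the function $\cos2y$ decreases, so it first lies above its mean and then below it. Hence $\beta G\le0$ there. On the other cells both signs are reversed. In either case $\beta\sin2y\,\sinh G\le0$, and therefore

$$
\tilde\Delta\ge\Delta\cosh G\ge\Delta,\qquad a,b>0,\qquad ab\ge\Delta^2-\beta^2\bar s^2=\pi^2/4 .\tag{17}
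$$

Since $a$ and $b$ are positive, $(P,Q)$ crosses the axes only counterclockwise. Suppose that $\theta<\pi/2$. Then $z_1=Q/P$ for the solution $C$ and $z_2=-P/Q$ for the solution $S$ are finite and positive on $(0,1]$, and they vanish at $\xi=0$. They satisfy

$$
\dot z_1=b-2hz_1+az_1^2,\qquad \dot z_2=a+2hz_2+bz_2^2 .
$$

The terms containing $h$ cancel in the derivative of the product, which gives

$$
\frac{d}{d\xi}\arctan\sqrt{z_1z_2}=\frac{az_1+bz_2}{2\sqrt{z_1z_2}}\ge\sqrt{ab}\ge\frac\pi2 .\tag{18}
$$

The arctangent would thus reach $\pi/2$ by $\xi=1$, which contradicts the finiteness of $z_1z_2$. So $\theta\ge\pi/2$. Equations (13) and (15), together with the concavity of $D$ as a function of $e$, now prove Eq. (6). Inserting Eq. (6) into Eq. (3) gives $\mathcal E\ge F(\sigma)\ge F(s_*)$.

The bound is approached by a Mathieu grating under any smooth envelope. Choose a real $C^1$ function $\varphi$ on $[0,1]$ that vanishes at the ends and has $\int\varphi^2=1$. For any $s\in[0,1)$, with the corresponding $u$, take

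$$
\psi\propto\varphi(x/L)\,u(Y),\qquad Y=x+[\beta+D(s)]\int_0^{x/L}\varphi^2 .\tag{19}
$$

Since $Y'=1+O(1/L)$, an integration by parts replaces any smooth periodic function of $Y$ by its average, with an error $O(1/L)$ that is uniform in the upper limit of integration. Thus $K=e(s)+O(1/L)$ and $\int\rho^2=O(1/L)$.

Now use Eqs. (12) and (14) with $y_0=0$ and the constant value $\Delta=D(s)$. Then $y=Y+O(1/L)$, and

$$
\int_0^\xi\cos2y\,d\xi'=s\xi+O(1/L),\qquad \int_0^\xi\sin2y\,d\xi'=O(1/L).
$$

A further integration by parts and Gronwall's inequality show that the solutions of Eq. (14) lie within $O(1/L)$ of those of

$$
\dot p=-(D+\beta s)\,q,\qquad \dot q=(D-\beta s)\,p .\tag{20}
$$

This system has frequency $\sqrt{D^2-\beta^2s^2}=\pi/2$, so it turns both axes by exactly a quarter turn. The phase $\Theta$ depends smoothly on the transfer matrix. Hence $\Theta=\beta+D(s)-\pi/2+O(1/L)$ and $\mathcal E=F(s)+O(1/L)$. This proves that Eq. (6) is sharp and completes the proof of Eq. (7).

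At small scattering rates, Eq. (6) controls the entire time evolution. We have $J[D(\sigma)-\pi/2]\le2\eta\sigma^2$, and $\sigma^2$ is at most $K/2$ and at most 1. Energy conservation then gives, for all $\tau$,

$$
K(\tau)\le\frac{\mathcal E(0)}{1-\eta}\quad(\eta<1),\qquad\qquad K(\tau)\le\mathcal E(0)+2\eta\quad(\text{any }\eta).\tag{21}
$$

Suppose that the beams are switched on suddenly over a smooth cloud. This is Eq. (19) with $s=0$, so $\mathcal E(0)=O(1/L)$. The fraction of atoms with momentum larger than $\hbar k$ in magnitude is at most $K$. For $R_{ef}<\pi\omega_R$ it therefore remains $O(1/L)$ forever. This extends the rate-equation cancellation of Ref. [7] to all momentum orders, to propagation and depletion of the light, and to atomic interactions. Above threshold, the second bound still forbids an unlimited cascade to higher momenta.

At large scattering rates, it remains to show that all states of nearly minimal energy are the same crystal. Equations (3) and (15) give the identity

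$$
\begin{aligned}
\mathcal E-F(s_*)={}&\frac g2\int\rho^2dx+\Big[K-\sum_jw_je(s_j)\Big]\\
&+J\Big(\theta-\frac\pi2\Big)+\sum_jw_j\big[F(s_j)-F(s_*)\big].
\end{aligned}\tag{22}
$$

All four terms are non-negative, so each tends to zero when $\mathcal E\to F(s_*)$. The last term forces $|\bar s|\to s_*$ and $\Delta\to D_*$ in measure on $0\le\xi\le1$. Together with $\theta\to\pi/2$, this fixes the limit of $\Theta$, and Eq. (3) then gives $K\to e(s_*)$.

The coefficients $\tilde\Delta$, $\bar s$ and $h$ are uniformly bounded. Any subsequence therefore has a further subsequence along which they converge weakly. The solutions of Eq. (16) then converge uniformly to those of the limiting system. In that system $\tilde\Delta\ge D_*$, $|\bar s|\le s_*$ and $\theta=\pi/2$. Thus $z_1$ and $z_2$ are finite on $[0,1)$, and both inequalities in Eq. (18) must be equalities almost everywhere.

The equality $ab=\pi^2/4$ requires $\tilde\Delta=D_*$ and $|\bar s|=s_*$. The equality $az_1=bz_2$ makes $b/a=z_1/z_2$ continuous on $(0,1)$, so $\bar s$ cannot change sign. We may take $\bar s=s_*$, shifting $y_0$ by $\pi/2$ if necessary. Then $z_1=\sqrt{b/a}\,\tan(\pi\xi/2)$, and its differential equation gives $h=0$. Finally, Eq. (17) and the bound $|\dot G|\le4|\beta|$ imply that $G\to0$ uniformly.

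The fields therefore converge to the solutions of Eq. (20) with $s=s_*$:

$$
\begin{aligned}
C&=\cos\tfrac{\pi\xi}2\cos y+\Lambda\sin\tfrac{\pi\xi}2\sin y,\\
S&=\cos\tfrac{\pi\xi}2\sin y-\Lambda^{-1}\sin\tfrac{\pi\xi}2\cos y,
\end{aligned}\qquad \Lambda^2=\frac{D_*-\beta s_*}{D_*+\beta s_*}.
$$

Hence $\gamma=\beta s_*/D_*$, and Eq. (11) becomes $W=1+\gamma\cos2y$. This proves Eq. (9).

The atoms follow the same pattern. With $v=e'(s_*)$,

$$
\sum_j\int\left[(\partial_y\phi)^2-(v\cos2y+\epsilon)\phi^2\right]dy\le K-v\sum_jw_js_j-\epsilon\to0 .
$$

The Mathieu operator on a cell has a gap above its ground state. So $\phi$ approaches a multiple of $u$ on each cell, in mean square over the whole cloud.

Several properties of the crystal can now be read off.

- The contrast of the total intensity equals $|r|$ and is the same throughout the cloud. The uniformity was seen numerically in Refs. [6,8].
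- The lattice amplitude is $v=4\eta s_*|t|$, with $|t|=\pi/(2D_*)$.
- Across the cloud, the lattice accumulates a phase $\pi/|t|$ beyond that set by the mean refractive index.
- The transition is continuous. Near threshold, Eq. (8) gives $s_*^2\simeq(\eta-1)/(7/8+2\beta^2/\pi^2)$.
- For red detuning, the ground state of a long cloud remains a single lattice however close $|r|$ comes to one. This answers the question of Ref. [8] in the dilute limit.
- Since $\mathcal E$ is conserved, a state prepared near the minimum energy keeps the form (9) for all times. The lattice may only slide and redistribute atoms among its wells.

The same threshold marks the dynamical instability of the smooth cloud. For this observation alone we use the usual envelope approximation and neglect the drift of atoms along the cloud. Weak gratings with $\Delta=(2n+1)\pi/2$, $n\in\mathbb Z$, form a complete set, since the functions $e^{i(2n+1)\pi\xi}$ do. For each of them, Eqs. (14) and (11) give $v=4\eta s/(2n+1)$ to first order. The atomic response $\partial_\tau^2s+16s=4v$ then yields

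$$
\omega_n=4\omega_R\sqrt{1-\frac{\eta}{2n+1}} .\tag{23}
$$

The first unstable grating in a uniform cloud is displaced from the Bragg wave number by $\pi/L$. Ref. [6] evaluated the dispersion of an infinite medium at the displacement $2\pi/L$, which corresponds to $\eta=2$ in our normalization. That work uses a different coupling per unit intensity, and we do not attempt a comparison with its simulations.

In laboratory units, the threshold Rayleigh rate per beam is

$$
R_c=\frac{8\pi^2A}{3\lambda^2N}\,\omega_R .\tag{24}
$$

For the experiment of Ref. [7] we take $N=4\times10^5$, a diameter of $20\,\mu$m, and $\omega_R^{-1}=2.5\,\mu$s. Then $L\approx10^3$, and $|\beta|\approx0.04$ at a detuning of 10 GHz, well inside our range. Equation (24) gives $1.8\times10^4\,\mathrm s^{-1}$ for the mean column density and $0.7\times10^4\,\mathrm s^{-1}$ for the peak column density of a Thomas-Fermi profile. The rate and power ratio quoted with Fig. 3(d) of Ref. [7] correspond to a threshold of $0.7\times10^4\,\mathrm s^{-1}$. That cloud was three-dimensional and the pulses were short, so the comparison tests only the order of magnitude.

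For $|\beta|\ll1$, Eq. (8) depends on the detuning only through $R$. At fixed $R$ the light shift grows with detuning, but the contrast falls in proportion. The equilibrium lattice depth therefore cannot account for the detuning dependence of the oscillation amplitude reported in Ref. [7].

Some restriction on blue detuning is necessary. The phase of a real solution cannot pass backward through a node, so a cloud of length $d$ has $\Theta>-d-\pi$. For $\psi\propto\sin(\pi x/d)$ with $d=|\beta|/2$, Eq. (6) would require $\Theta-\beta\le\beta^2K/2\pi=2\pi$. These two statements conflict for $\beta\le-6\pi$, where the cloud is an opaque slab. We have not determined the ground state for $\beta<-\pi/2$. Our argument also does not cover unequal beam powers or scattering into free space, and it does not show that a quench relaxes to the crystal.

Self-organization with a broken continuous symmetry has been observed in crossed cavities and in a ring resonator [12,13], and predicted for transversely pumped atoms along waveguides [14,15]. Shifts of the lattice period by back-action are known for chains of pointlike scatterers [16,17]. For $\beta\to0$, Eq. (8) reduces to the Mathieu self-consistency condition of the bosonic Hamiltonian mean-field model [18,19], in which the period is imposed. Rigorous results on periodic or non-uniform minimizers exist for other mean-field models with pair interactions [20,21], whereas Eq. (3) contains multiple scattering to all orders. Our proof was guided by the known interpretation of multilayer transmission phases as hyperbolic areas [22] and by the classical isoperimetric problem [23]. In that picture the crystal is a semicircle, the curve of given length that encloses the most area with its chord. The adapted cells and Eqs. (13)–(18) turn this picture into an exact bound that includes the atomic kinetic energy and the structure within each wavelength.

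In conclusion, we have determined the ground state of a long condensate in two balanced, non-interfering beams at every pump power. One bound on the transmission phase shows that superradiance stays suppressed for $R_{ef}<\pi\omega_R$, and that a stable crystal described by Eqs. (8) and (9) is the ground state above this rate. Equation (9) relates the reflectivity, the bunching and the lattice period without free parameters. Measuring the backscattered light together with the momentum distribution would therefore test the crystal phase quantitatively.

---

[1] R. H. Dicke, Phys. Rev. **93**, 99 (1954).

[2] M. Gross and S. Haroche, Phys. Rep. **93**, 301 (1982).

[3] S. Inouye *et al.*, Science **285**, 571 (1999).

[4] O. Zobay and G. M. Nikolopoulos, Phys. Rev. A **73**, 013620 (2006).

[5] J. H. Müller *et al.*, J. Mod. Opt. **63**, 1886 (2016).

[6] S. Ostermann, F. Piazza, and H. Ritsch, Phys. Rev. X **6**, 021026 (2016).

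[7] I. Dimitrova *et al.*, Phys. Rev. A **96**, 051603(R) (2017); arXiv:1709.02028.

[8] S. Ostermann, F. Piazza, and H. Ritsch, New J. Phys. **19**, 125002 (2017); arXiv:1710.05577.

[9] P. T. Rakich, M. A. Popović, and Z. Wang, Opt. Express **17**, 18116 (2009).

[10] Z. Kuang, K. Y. Bliokh, and S. Rotter, arXiv:2611.06666.

[11] *NIST Digital Library of Mathematical Functions*, §28.6. In its notation, $\epsilon(v)=a_0(v/2)$.

[12] J. Léonard *et al.*, Nature **543**, 87 (2017).

[13] S. C. Schuster *et al.*, Phys. Rev. Lett. **124**, 143602 (2020).

[14] D. E. Chang, J. I. Cirac, and H. J. Kimble, Phys. Rev. Lett. **110**, 113606 (2013).

[15] T. Grießer and H. Ritsch, Phys. Rev. Lett. **111**, 055702 (2013).

[16] I. H. Deutsch, R. J. C. Spreeuw, S. L. Rolston, and W. D. Phillips, Phys. Rev. A **52**, 1394 (1995).

[17] S. Ostermann, M. Sonnleitner, and H. Ritsch, New J. Phys. **16**, 043017 (2014).

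[18] P.-H. Chavanis, J. Stat. Mech. (2011) P08003.

[19] R. Plestid and D. H. J. O'Dell, Phys. Rev. E **100**, 022216 (2019).

[20] A. Giuliani, J. L. Lebowitz, and E. H. Lieb, arXiv:0712.2330.

[21] M. Lewin and P. T. Nam, arXiv:2310.03495.

[22] A. G. Barriuso, J. J. Monzón, L. L. Sánchez-Soto, and J. F. Cariñena, arXiv:physics/0403140.

[23] R. Osserman, Bull. Amer. Math. Soc. **84**, 1182 (1978).
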